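\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newcommand{\dd}{\mathrm{d}}
\newcommand{\hh}{\mathrm{h}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}

\begin{document}
\begin{frontmatter}
\title{The Quadratic Growth Law for the Rayleigh--Taylor Instability in Ideal Fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The mixing zone of the Rayleigh--Taylor instability is expected to grow like $gt^2$. Nonlinear instability theorems stop while the perturbation is still small, and the quadratic law has been available as an upper bound and for specially constructed weak solutions. We prove it as a lower bound for classical irrotational solutions, with no assumption on their amplitude or slope. For two deep periodic fluids without surface tension, every solution of nonzero energy either ceases to be a smooth graph in finite time, or has a mixing zone whose width satisfies $\limsup H(t)/t^2\geqslant (1-\rho_-/\rho_+)g/4$. A quadratic bound also holds with surface tension if the energy is negative. When the lower density and the surface tension vanish, the interface may have any shape and topology: a global periodic solution either returns to the flat state, or its lowest point descends at least as fast as a freely falling body. We also prove a quadratic law for non-periodic motion in this case. Finally, in a slab and for any surface tension, every perturbation of negative energy breaks down in finite time if it is periodic, and breaks down or releases unbounded energy if it is localized.
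\end{abstract}
\end{frontmatter}

\section{Introduction}

A heavy fluid resting on a lighter one is in equilibrium, but the equilibrium is unstable. Rayleigh \cite{Ray} and Taylor \cite{Tay} showed that small disturbances of the interface grow exponentially. This first stage of the Rayleigh--Taylor (RT) instability is short. It is followed by a stage in which spikes of heavy fluid and bubbles of light fluid fill a zone whose width is proportional to $gt^2$. This quadratic law appears in the model of Fermi and von Neumann \cite{FvN} and is the basic empirical law of RT mixing \cite{You}. When the lower fluid has negligible density, computations and formal asymptotics indicate that the spikes end up in free fall \cite{BMO,CW}.

In this article we ask whether the equations of motion \emph{force} such growth. We first formulate the problem, and then review earlier work and state the results in Section \ref{sec:main}.

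\subsection{Model for stratified ideal fluids}

Let $n\geqslant1$. The horizontal variable $x$ ranges over $\X$, which is either the torus $\T:=\prod_{j=1}^n\R/2\pi L_j\mathbb{Z}$ or $\R^n$, and $z$ is the height. The fluids occupy
\[
\Omega_+(t):=\{\eta(x,t)<z<h_+\},\qquad \Omega_-(t):=\{h_-<z<\eta(x,t)\}.
\]
We consider \emph{deep fluids}, where $h_\pm=\pm\infty$, and a \emph{slab}, where $h_-<0<h_+$ are finite. The densities $\rho_+>\rho_-\geqslant0$ are constant. The fluids are inviscid and their velocities are gradients $\nabla\phi_\pm$, as is the case for any motion that starts from rest. The equations are
\begin{equation}\label{RT}
\begin{cases}
\Delta\phi_\pm=0,\quad \rho_\pm\left(\partial_t\phi_\pm+\frac12|\nabla\phi_\pm|^2+gz\right)+p_\pm=0&\mbox{in }\Omega_\pm(t),\\[1mm]
\eta_t=\partial_z\phi_\pm-\nabla_\hh\eta\cdot\nabla_\hh\phi_\pm&\mbox{on }\{z=\eta\},\\[1mm]
p_+-p_-=\vartheta\,\mathrm{div}_\hh\big(\nabla_\hh\eta/\sqrt{1+|\nabla_\hh\eta|^2}\big)&\mbox{on }\{z=\eta\}.
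\end{cases}
\end{equation}
Here $g>0$, $\vartheta\geqslant0$ is the coefficient of surface tension, and $\nabla_\hh$ is the horizontal gradient. We impose $\partial_z\phi_\pm=0$ at $z=h_\pm$ in a slab, and $\nabla\phi_\pm\to0$ as $z\to\pm\infty$ for deep fluids. If $\rho_-=0$, we discard $\phi_-$ and set $p_-=0$.

A \emph{graph solution} on $[0,T)$, $T\leqslant\infty$, is a solution of \eqref{RT} that is $C^3$ in space and time up to the boundaries, with $h_-<\eta<h_+$. If $\X=\R^n$, a case that we consider for graph solutions only in a slab, we also require $\eta$, $\phi_\pm$ and their derivatives up to order three to be bounded and square integrable, locally uniformly in time. If $\X=\T$, we \emph{normalize the horizontal measure to have total mass one} and choose the origin so that $\int\eta\,\dd x=0$.

Local solutions exist for analytic data if $\vartheta=0$ \cite{SS}, and for Sobolev data if $\vartheta>0$ \cite{AM,Lan}. The proofs below do not use these results.

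When $\rho_-=\vartheta=0$ we shall also allow the interface to overturn. Take $\rho_+=1$. A \emph{one-fluid solution} consists of open sets $\Omega(t)\subset\X\times\R$, not necessarily connected, which are transported by $\nabla\phi$, and functions $\phi$, $p$ such that
\begin{equation}\label{one}
\begin{cases}
\Delta\phi=0,\quad \phi_t+\frac12|\nabla\phi|^2+gz+p=0&\mbox{in }\Omega(t),\\
p=0&\mbox{on }\partial\Omega(t).
\end{cases}
\end{equation}
We assume that the boundary and $\phi$ are $C^3$ in space and time, and that $\nabla\phi\to0$ as $z\to\infty$. We also assume that, locally uniformly in time, $p+gz$ is bounded and $\{z>b\}\subset\Omega(t)\subset\{z>a\}$ for some $a$, $b$.

\subsection{Reformulation of the model}

For a graph solution, let $\rho$ and $u$ denote $\rho_\pm$ and $\nabla\phi_\pm$ in $\Omega_\pm(t)$, and let $v$ be the vertical component of $u$. For a function $f$ defined in both fluids, put $[f]:=(f_--f_+)|_{z=\eta}$. We define
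\[
\psi:=[\rho\phi],\quad G:=(\rho_+-\rho_-)g,\quad g':=G/\rho_+,\quad s:=\sqrt{1+|\nabla_\hh\eta|^2}-1 .
\]
The chain rule and \eqref{RT} give
\begin{equation}\label{psi}
\psi_t=\left[\rho\left(v\eta_t-\tfrac12|u|^2\right)\right]+G\eta+\vartheta\,\mathrm{div}_\hh\frac{\nabla_\hh\eta}{1+s}.
\end{equation}
The kinetic energy, its vertical part, the released potential energy and the excess area are
\[
K:=\frac12\iint\rho|u|^2,\quad K_z:=\frac12\iint\rho v^2,\quad P:=\frac G2\int\eta^2\,\dd x,\quad S:=\int s\,\dd x .
\]
By Green's formula,
\[
2K=\int\psi\eta_t\,\dd x,\qquad K'=\int(p_+-p_-+G\eta)\eta_t\,\dd x .
\]
Hence the energy $E:=K+\vartheta S-P$ is constant. The flat equilibrium has $E=0$.

For a periodic one-fluid solution, let $\theta(t,z)\in[0,1]$ be the measure of the section of $\Omega(t)$ at height $z$. We choose the origin so that $\int(\theta-1_{z>0})\,\dd z=0$, and set
\[
P:=g\int|z|\,|\theta-1_{z>0}|\,\dd z .
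\]
This agrees with the previous definition for graphs, and $K-P$ is again constant.

\subsection{Relevant progress and main results}\label{sec:main}

Let $L:=\max_jL_j$. Guo--Tice \cite{GT} showed that periodic compressible viscous fluids are linearly unstable if $\vartheta<GL^2$. Nonlinear instability was proved by Guo--Hallstrom--Spirn \cite{GHS} for ideal fluids with surface tension, and by Pr\"uss--Simonett \cite{PS}, Wang--Tice \cite{WT} and Jang--Tice--Wang \cite{JTW} for viscous fluids. Jiang--Jiang--Jiang \cite{JJJ} treated compressible viscous fluids in a non-periodic slab, where instability occurs for every $\vartheta$. These theorems follow suitably chosen solutions until a norm reaches a small fixed value. They do not say whether the growth then continues or saturates.

Much less is known at large amplitude. Kalinin--Menon--Wu \cite{KMW} proved upper bounds of order $t^2$ for an integral width of the mixing zone of miscible fluids. Gebhard--Kolumb\'an--Sz\'ekelyhidi \cite{GKS} used convex integration to construct weak solutions with quadratic growth.

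The closest earlier work is that of Alazard--Zuily \cite{AZ}. For one irrotational fluid bounded by a graph, they showed by a virial identity that $\int\eta\psi\,\dd x$ grows at least linearly when $E\neq0$. They deduced polynomial growth of a quantity involving both the amplitude and the maximal slope of the interface. For a bounded mass of irrotational fluid without gravity, Sideris \cite{Sid} proved linear growth of the diameter. We know of no earlier lower bound of order $t^2$ for general solutions.

Before stating the results, we introduce some notations.

(1) $\|\cdot\|$ is the norm of $L^2(\X)$, and $\|f\|_{\dot H^r}:=\||\nabla_\hh|^rf\|$.

(2) $H(t):=\max\eta(\cdot,t)-\min\eta(\cdot,t)$ is the width of the mixing zone.

(3) The positive constants $c$, $C$ may depend on the physical parameters, the domain and the initial data, but not on $t$ or $T$. We write $a\lesssim b$ for $a\leqslant Cb$. The constants $c_n$, $C_n$ depend only on $n$.

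The first result holds for every density ratio.

\begin{thm}\label{thm1}
Consider a graph solution on $[0,T)$ for deep fluids with $\X=\T$. Assume one of the following:
\begin{enumerate}
\item[(a)] $\vartheta=0$ and $E\neq0$; in this case let $\kappa:=6$.
\item[(b)] $\vartheta>0$ and $E<0$; in this case let $\kappa:=4\min\{1,\sqrt{|E|/\vartheta}\}$.
\end{enumerate}
Then there is $t_1$, depending only on the data and the parameters, such that
\begin{equation}\label{master}
H(t)+4L\geqslant c\exp\left(\frac25\int_{t_1}^t\sqrt{\frac{\kappa g'}{H(\tau)+4L}}\,\dd\tau\right)\quad\mbox{for }t_1\leqslant t<T.
\end{equation}
If $T=\infty$, then
\begin{equation}\label{law}
\limsup_{t\to\infty}\frac{H(t)}{g't^2}\geqslant
\begin{cases}1/4&\mbox{in case (a)},\\ \kappa/25&\mbox{in case (b)},\\ 4/25&\mbox{in case (b) with }n=1,\end{cases}
\end{equation}
and $\max_{[0,t]}H\geqslant ct^2/\ln^2t$ for all large $t$.
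\end{thm}

For one fluid we need no graph condition. In the periodic case we obtain the free-fall constant at every large time.

\begin{thm}\label{thm2}
Consider a one-fluid solution on $[0,T)$.
\begin{enumerate}
\item[(1)] Let $\X=\T$. Then $P$ is a convex function of time.
\begin{itemize}
\item If $P'(t_1)>0$ for some $t_1$, there is a finite time $t_2$, determined by $g$, $\T$, $t_1$ and the state at time $t_1$, such that
\begin{equation}\label{fall}
\inf_{\Omega(t)}z\leqslant-\frac g2(t-t_2)^2\quad\mbox{for }t_2\leqslant t<T.
\end{equation}
This applies to every non-flat configuration released from rest.
\item If $T=\infty$ and $P'\leqslant0$ at all times, then the volume of the symmetric difference of $\Omega(t)$ and $\{z>0\}$ tends to zero.
\end{itemize}
\item[(2)] Let $\X=\R^n$. Let $Y$ be a level such that $\Omega_Y(t):=\Omega(t)\cap\{z\leqslant Y\}$ is bounded, locally uniformly in time. Assume that $\Omega_Y(0)$ has positive volume and that $\iint_{\Omega_Y(0)}\partial_z\phi\leqslant0$. Let $R(t)$ be the least number $R$ such that $\Omega_Y(t)\subset\{z\geqslant Y-R\}$ and all horizontal sections of $\Omega_Y(t)$ have measure at most $R^n$. Then $R_*(t):=\sup_{[0,t]}R$ satisfies
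\begin{equation}\label{Rfinite}
R_*(t)^{n+2}\geqslant c\exp\big(c_nt\sqrt{g/R_*(t)}\big),
\end{equation}
and $\limsup_{t\to\infty}R(t)/(gt^2)\geqslant c_n$ if $T=\infty$.
\end{enumerate}
\end{thm}

In a slab there is no room for quadratic growth. The same mechanism then shows that the instability cannot saturate while the interface is a graph.

\begin{thm}\label{thm3}
Consider a graph solution on $[0,T)$ in a slab.
\begin{enumerate}
\item[(1)] Let $\X=\T$. If $E<0$, then $T\leqslant C|E|^{-1/2}$. If $\vartheta=0$ and $E\neq0$, then $T\leqslant C\ln(2+|E|^{-1})$. Here $C$ is independent of the initial data.
\item[(2)] Let $\X=\R^n$, $\vartheta\geqslant0$, $E<0$ and $\eta(\cdot,0)\in\dot H^{-1}$. Then
\begin{equation}\label{slabgrowth}
\sup_{0\leqslant\tau\leqslant t}\|\eta(\cdot,\tau)\|\geqslant c\,t^{n/(2n+2)}\quad\mbox{for all }t<T .
\end{equation}
\end{enumerate}
\end{thm}

\begin{rem}
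For fluids released from rest, $2E\leqslant\vartheta\|\nabla_\hh\eta\|^2-G\|\eta\|^2$ at $t=0$. If $\vartheta=0$, every non-flat interface released from rest is therefore covered. On $\T$, arbitrarily small smooth data with $E<0$ exist under the linear instability condition $\vartheta<GL^2$. On $\R^n$ they exist for every $\vartheta$: take $\eta=\delta\chi(x/\ell)$ with $0\neq\chi\in C_0^\infty$, $\int\chi=0$ and $\ell$ large.
\end{rem}

\begin{rem}
The constant $g/2$ in \eqref{fall} is optimal in the class considered. A half-space at rest, together with a detached ball in free fall, is a global one-fluid solution. We do not claim that the constants in \eqref{law} are optimal. With the Atwood number $A:=(\rho_+-\rho_-)/(\rho_++\rho_-)$, case (a) reads
\[
\limsup_{t\to\infty}\frac{H(t)}{Agt^2}\geqslant\frac1{2(1+A)}\geqslant\frac14 .
\]
The observed values tabulated in \cite{KMW} give a total width of at most $0.2Agt^2$. A solution as in case (a) cannot sustain such slow growth.
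\end{rem}

\begin{rem}
The theorems are estimates on the whole lifespan of a solution. We do not prove global existence, so each large-time conclusion is an alternative to finite-time breakdown. For graph solutions, breakdown includes overturning and contact with a wall. The proofs use potential flow in an essential way, and they do not cover the viscosity and compressibility present in \cite{JJJ}.
\end{rem}

We now describe the proofs. In Section \ref{sec2} we derive the virial identity for $\V:=\int\eta\psi\,\dd x$. It is the two-fluid, capillary version of the identity in \cite{AZ}; identities of this kind go back to Benjamin--Olver \cite{BO}. The new step is an estimate of $\V$ along vertical lines that does not involve the slope of the interface. It turns the identity into $\V'\geqslant c\sqrt{g/(H+L)}\,\V$, so Rayleigh's exponential law persists at every amplitude, with the wavelength replaced by the width of the zone. Since $\V\lesssim(H+L)^{5/2}$, the width must grow quadratically. This is carried out in Section \ref{sec3}.

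Section \ref{sec4} uses a different argument. The pressure of an irrotational flow is superharmonic, a classical fact which also underlies Wu's proof of the Taylor sign condition \cite{Wu}. We apply it to the \emph{tension} $\max\{-p,0\}$. An area--capacity inequality, in the spirit of P\'olya--Szeg\H{o} \cite{PSz}, shows that the tension across a horizontal plane never exceeds the weight of the fluid below it. A second estimate shows that the tension across a low plane is small whatever the shape of the fluid. We then compare the motion with a freely falling plane. The slab is treated in Section \ref{sec5}.

\section{Virial-type energy inequality}\label{sec2}

Throughout this section we consider a graph solution.

\subsection{The virial identity}

In a slab we define
\[
\W:=\frac12\sum_\pm\rho_\pm|h_\pm|\,\|\nabla_\hh\phi_\pm(\cdot,h_\pm)\|^2,\qquad m:=\sum_\pm\frac{\rho_\pm}{|h_\pm|},\qquad D:=h_+-h_- .
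\]
For deep fluids we set $\W:=0$.

\begin{lem}\label{lem:vir}
The function $\V=\int\eta\psi\,\dd x$ satisfies
\begin{align}
\V'&=K+2K_z+\W+2P-\vartheta\int\frac{|\nabla_\hh\eta|^2}{1+s}\,\dd x\label{vir1}\\
&=3K+2K_z+\W-2E+\vartheta\int\frac{s^2}{1+s}\,\dd x.\label{vir2}
\end{align}
\end{lem}
\begin{proof}
Since $\int\psi\eta_t\,\dd x=2K$, we obtain from \eqref{psi} that
\[
\V'=2K+\int\eta\left[\rho\left(v\eta_t-\tfrac12|u|^2\right)\right]\dd x+2P-\vartheta\int\frac{|\nabla_\hh\eta|^2}{1+s}\,\dd x .
\]
Consider in each fluid the Rellich field $B:=\rho z\left(vu-\frac12|u|^2e_z\right)$, where $e_z$ is the upward unit vector. We have $\mathrm{div}(vu)=u\cdot\nabla v=\frac12\partial_z|u|^2$, and therefore $\mathrm{div}B=\rho(v^2-\frac12|u|^2)$.

On the interface,
\[
B\cdot(-\nabla_\hh\eta,1)=\rho\eta\left(v\eta_t-\tfrac12|u|^2\right).
\]
In a slab $v=0$ on the walls, so the total outward flux of $B$ through them is $-\W$. For deep periodic fluids, $B$ decays exponentially. The divergence theorem in $\Omega_-$ and $\Omega_+$ thus gives
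\[
\int\eta\left[\rho\left(v\eta_t-\tfrac12|u|^2\right)\right]\dd x=2K_z-K+\W,
\]
which proves \eqref{vir1}. To get \eqref{vir2}, substitute $P=K+\vartheta S-E$ and $|\nabla_\hh\eta|^2=2s+s^2$.
\end{proof}

\subsection{Estimates along vertical lines}

Next we bound $\V$ by quantities that appear in $\V'$.

\begin{lem}\label{lem:col}
For deep periodic fluids,
\begin{equation}\label{col1}
|\V|\leqslant2\sqrt{K_zP(H+4L)/g'}.
\end{equation}
In a slab, periodic or not,
\begin{equation}\label{col2}
|\V|\leqslant\|\eta\|\sqrt{2\rho_+DK_z}+\|\eta\|_{\dot H^{-1}}\sqrt{2m\W}.
\end{equation}
\end{lem}
\begin{proof}
Let $a\leqslant\eta\leqslant b$. Each vertical line meets the interface exactly once, so
\begin{equation}\label{column}
\psi(x)=\int_a^b\rho v\,\dd z+\rho_-\phi_-(x,a)-\rho_+\phi_+(x,b).
\end{equation}
Let $I_-^2$, $I_0^2$, $I_+^2$ be the integrals of $\rho v^2$ over $\{z<a\}$, $\{a<z<b\}$, $\{z>b\}$, respectively. The first term on the right of \eqref{column} has $L^2$-norm at most $\sqrt{\rho_+(b-a)}\,I_0$.

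(1) For deep fluids take $a=\min\eta$ and $b=\max\eta$. For $z\leqslant a$ we can write $\phi_-=\sum_k\varphi_ke^{\mathrm{i}k\cdot x+|k|(z-a)}$. Nonzero frequencies satisfy $|k|\geqslant1/L$, and hence
\[
I_-^2=\frac{\rho_-}2\sum_k|k||\varphi_k|^2\geqslant\frac{\rho_-}{2L}\|\phi_-(\cdot,a)-\varphi_0\|^2 .
\]
The same argument applies above $b$. Constants in \eqref{column} do not contribute to $\V$, because $\int\eta\,\dd x=0$. Therefore
\begin{align*}
|\V|&\leqslant\sqrt{\rho_+}\,\|\eta\|\big(\sqrt H\,I_0+\sqrt{2L}\,I_-+\sqrt{2L}\,I_+\big)\\
&\leqslant\|\eta\|\sqrt{2\rho_+K_z(H+4L)}.
\end{align*}
Since $\rho_+\|\eta\|^2=2P/g'$, this is \eqref{col1}.

(2) In a slab take $a=h_-$ and $b=h_+$. Pair the last two terms of \eqref{column} with $\eta$ by the duality of $\dot H^1$ and $\dot H^{-1}$. The Cauchy--Schwarz inequality gives $\sum_\pm\rho_\pm\|\nabla_\hh\phi_\pm(\cdot,h_\pm)\|\leqslant\sqrt{2m\W}$, and \eqref{col2} follows.
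\end{proof}

\section{Quadratic growth of the mixing zone}\label{sec3}

In this section we prove Theorem \ref{thm1}. Write $\mathcal H:=H+4L$.

\subsection{Exponential growth at all amplitudes}

\begin{lem}\label{lem:rate}
In both cases of Theorem \ref{thm1},
\begin{equation}\label{rate}
\V'\geqslant|E|,\qquad \V'\geqslant\sqrt{\kappa g'/\mathcal H}\;|\V|,\qquad |\V|\lesssim\mathcal H^{5/2}.
\end{equation}
\end{lem}
\begin{proof}
In case (a), \eqref{vir1} gives $\V'\geqslant K+P\geqslant|E|$ and
\[
\V'\geqslant3K_z+2P\geqslant2\sqrt{6K_zP}.
\]
In case (b), \eqref{vir2} gives $\V'\geqslant2|E|$. For $\gamma\in[0,1]$ and $s\geqslant0$,
\begin{equation}\label{elem}
\frac{s^2}{1+s}\geqslant\gamma s-\gamma^2,
\end{equation}
because this is equivalent to $(1-\gamma)(s^2-\gamma s)+\gamma^2\geqslant0$. Take $\gamma=\kappa/4$, so that $\vartheta\gamma^2\leqslant|E|$. Since $P=K+\vartheta S+|E|$, we deduce from \eqref{vir2} that
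\[
\V'\geqslant3K+2K_z+|E|+\gamma\vartheta S\geqslant4K_z+\gamma P\geqslant2\sqrt{\kappa K_zP}.
\]
In both cases, \eqref{col1} now yields the second inequality in \eqref{rate}.

Finally, $|\eta|\leqslant H$ because $\eta$ has mean zero. Hence $P\lesssim\mathcal H^2$ and $K_z\leqslant P+|E|\lesssim\mathcal H^2$. The third inequality follows from \eqref{col1}.
\end{proof}

Let $t_1:=(1+|\V(0)|)/|E|$. Then $\V(t)\geqslant1$ for $t_1\leqslant t<T$. Integrating the second inequality in \eqref{rate} and using the third, we obtain \eqref{master}.

\subsection{Large-time behavior}

Now let $T=\infty$, and put $\mathcal H_*(t):=\max_{[0,t]}\mathcal H$. By \eqref{master},
\[
t-t_1\lesssim\sqrt{\mathcal H_*(t)}\,\ln(2+\mathcal H_*(t)).
\]
This gives $\max_{[0,t]}H\geqslant ct^2/\ln^2t$ for large $t$. It remains to prove \eqref{law}.

(1) Suppose that, for some $\sigma>0$,
\begin{equation}\label{slow}
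\mathcal H(t)\leqslant g't^2/\sigma^2\quad\mbox{for all large }t.
\end{equation}
By \eqref{rate}, $t^{\sigma\sqrt\kappa}\lesssim\V\lesssim t^5$ for large $t$. Thus $\sigma\sqrt\kappa\leqslant5$, which proves that the upper limit in \eqref{law} is at least $\kappa/25$.

(2) In case (a) we improve $6/25$ to $1/4$. Put $\tilde K:=K+|E|$, so that $K_z\leqslant\tilde K$ and $P\leqslant\tilde K$. Since $3+2r^2\geqslant5r$ for $0\leqslant r\leqslant1$, \eqref{vir2} and \eqref{col1} give
\[
\V'+5|E|\geqslant3\tilde K+2K_z\geqslant5\sqrt{K_z\tilde K}\geqslant\frac52\sqrt{g'/\mathcal H}\;\V .
\]
Suppose that \eqref{slow} holds with $\sigma>2$. By (1), $\V/t\to\infty$. Hence $\V'\geqslant(5\sigma/2-o(1))\V/t$, which contradicts $\V\lesssim t^5$.

(3) In case (b) with $n=1$, we have $K\leqslant P$ and
\[
H\lesssim\int|\eta_x|\,\dd x\leqslant1+S\lesssim1+P .
\]
So $\V\lesssim(1+P)^{3/2}$ by \eqref{col1}. As $\V\to\infty$, also $P\to\infty$. Using \eqref{elem} with $\gamma=1$ in \eqref{vir2}, we find $\V'\geqslant4K_z+P-\vartheta$. For large $t$, the second inequality in \eqref{rate} therefore holds with any $\kappa<4$, and (1) gives the constant $4/25$. This completes the proof of Theorem \ref{thm1}.\qed

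\begin{rem}
Let $\vartheta=E=0$ and $T=\infty$. If $\V$ is positive at some time, the proof applies from that time on. Otherwise \eqref{vir1} gives $\int_0^\infty(K+2P)\,\dd t\leqslant|\V(0)|$. Without surface tension, the only global graph solutions that can avoid \eqref{law} thus have zero energy and decay in this integral sense.
\end{rem}

\section{Free fall of the heavy fluid}\label{sec4}

In this section we prove Theorem \ref{thm2}. Let $v:=\partial_z\phi$. Define the tension $q:=\max\{-p,0\}$ in $\Omega(t)$, extend it by zero, and put
\[
\bar q(t,Y):=\int q(x,Y,t)\,\dd x .
\]
The volume of fluid below the level $Y$, and its moment, are
\[
V(t,Y):=|\Omega_Y(t)|,\qquad F(t,Y):=\iint_{\Omega_Y(t)}(Y-z).
\]
If $\X=\T$, the level $Y$ is arbitrary. If $\X=\R^n$, it is the level in Theorem \ref{thm2}(2).

\subsection{Estimates of the tension}

By \eqref{one}, $\Delta p=-|\nabla^2\phi|^2\leqslant0$ in $\Omega(t)$ and $p=0$ on its boundary. Thus $q$ is a nonnegative, locally Lipschitz, subharmonic function on the whole of $\X\times\R$. It vanishes for very negative $z$, and $q-gz$ is bounded for $z>0$.

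\begin{lem}\label{lem:moment}
Let $Y(t)$ be a smooth function, constant if $\X=\R^n$. Then $F(t,Y(t))$ is $C^1$, with derivative $\iint_{\Omega_{Y}}(Y'-v)$, and in the sense of distributions
\begin{equation}\label{moment}
\frac{\dd^2}{\dd t^2}F(t,Y(t))\geqslant(Y''+g)V(t,Y)-\bar q(t,Y).
\end{equation}
\end{lem}
\begin{proof}
Let $\beta$ be smooth and convex, with $\beta=0$ on $(-\infty,0]$. The flow preserves volume, and the vertical acceleration of a particle is $-g-p_z$. Hence
\[
\frac{\dd^2}{\dd t^2}\iint_\Omega\beta(Y-z)=\iint_\Omega\Big(\beta''(Y-z)(Y'-v)^2+\beta'(Y-z)(Y''+g+p_z)\Big).
\]
The first term on the right is nonnegative. Since $p=0$ on $\partial\Omega$,
\[
\iint_\Omega\beta'(Y-z)p_z=\iint_\Omega\beta''(Y-z)p\geqslant-\iint\beta''(Y-z)q .
\]
Letting $\beta(r)$ tend to $\max\{r,0\}$ through mollifications, we obtain \eqref{moment}. The formula for the first derivative follows in the same way.
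\end{proof}

The next lemma says that the tension across a plane cannot exceed the weight below it. We omit the time variable.

\begin{lem}\label{lem:cap}
Define
\[
J(Y):=\iint_{\Omega_Y}\big(|\nabla_\hh q|^2+(q_z-g)^2\big)+\|q(\cdot,Y)\|_{\dot H^{1/2}}^2 .
\]
Then
\begin{equation}\label{cap}
gV(Y)-\bar q(Y)\geqslant J(Y)/g\geqslant0 .
\end{equation}
In particular, $F(t,Y)$ is convex in $t$ for each fixed $Y$.
\end{lem}
\begin{proof}
Let $f:=q$ for $z\leqslant Y$, and let $f$ be the bounded harmonic extension of $q(\cdot,Y)$ for $z>Y$. In $\{z>Y\}$, the function $q-g(z-Y)$ is bounded and subharmonic, so it is at most $f$.

Therefore $f+g\max\{z-Y,0\}$ equals $q$ below the plane, and is a harmonic majorant of $q$ above it. It is consequently subharmonic everywhere. This means that $-\Delta f\leqslant g\delta_{\{z=Y\}}$.

We test this inequality with $f\geqslant0$. There is no contribution from infinity. Indeed, on $\T$ the function $f$ is bounded and $\nabla f$ decays exponentially. On $\R^n$, $f$ has bounded support below the plane and is the Poisson integral of a compactly supported function above it. We obtain
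\[
\iint_{\Omega_Y}|\nabla q|^2+\|q(\cdot,Y)\|_{\dot H^{1/2}}^2=\iint|\nabla f|^2\leqslant g\bar q(Y).
\]
Since $\iint_{\Omega_Y}q_z=\bar q(Y)$, it follows that $J\leqslant g\bar q-2g\bar q+g^2V$. This is \eqref{cap}. Convexity follows from \eqref{moment}.
\end{proof}

In the periodic case, the tension across a low plane is small, uniformly in the shape of the fluid.

\begin{lem}\label{lem:low}
If $\X=\T$, there is a constant $C_\T$, depending only on $\T$, such that
\begin{equation}\label{low}
\bar q(Y)\leqslant C_\T\,g/|Y|\quad\mbox{for all }Y<0 .
\end{equation}
\end{lem}
\begin{proof}
The function $\bar q$ is convex and vanishes for very negative $z$, so it is nondecreasing. Since $\bar q-gz$ is bounded for $z>0$, its slope tends to $g$. Thus $\Delta q$ is a positive measure of total mass $g$, and Lemma \ref{lem:green} gives $\iint|q-\bar q|\leqslant C_\T g$.

At height $z$, the function $q$ vanishes on a set of measure at least $1-\theta(z)$. Hence
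\[
\bar q(Y)\int_Y^\infty(1-\theta)\,\dd z\leqslant\int\bar q\,(1-\theta)\,\dd z\leqslant C_\T g .
\]
By our choice of origin, $\int_Y^\infty(1-\theta)\,\dd z=|Y|+V(Y)\geqslant|Y|$.
\end{proof}

\subsection{The periodic case}

If the plane $z=Y$ lies above the interface, then
\begin{equation}\label{FP}
F(t,Y)=Y^2/2+P(t)/g .
\end{equation}
Thus $P$ is convex by Lemma \ref{lem:cap}. Since $\partial_YF=V$ and $\partial_YV=\theta\in[0,1]$, we also have
\begin{equation}\label{VF}
V(t,Y)\leqslant\sqrt{2F(t,Y)}\quad\mbox{for all }Y.
\end{equation}
We divide the rest of the proof of Theorem \ref{thm2}(1) into four steps.

(1) \emph{Downward momentum reaches a low level.} Suppose that $\mu:=P'(t_1)/g>0$. Choose $Y_1$ above the interface at time $t_1$. By \eqref{FP}, $\partial_tF(t_1,Y_1)=\mu$. By convexity,
\[
F(t,Y_1)\geqslant\mu(t-t_1)\quad\mbox{for }t\geqslant t_1,
\]
even if the interface later crosses this level. Next choose $Y_0<0$ below the fluid at time $t_1$, and so low that
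\begin{equation}\label{Y0}
\int_0^\infty\frac{C_\T\,g\,\dd\tau}{|Y_0|+g\tau^2/2}=\pi C_\T\sqrt{\frac g{2|Y_0|}}\leqslant\frac\mu4 .
\end{equation}
Put $t_2:=t_1+8(Y_1-Y_0)^2/\mu$. We may assume that $t_2<T$. Since $F(t_2,Y_1)\geqslant8(Y_1-Y_0)^2$, \eqref{VF} yields
\begin{align*}
F(t_2,Y_0)&\geqslant F(t_2,Y_1)-(Y_1-Y_0)\sqrt{2F(t_2,Y_1)}\\
&\geqslant\tfrac12F(t_2,Y_1)\geqslant\tfrac12\mu(t_2-t_1).
\end{align*}
As $F(t_1,Y_0)=0$, convexity gives $\partial_tF(t_2,Y_0)\geqslant\mu/2$.

(2) \emph{Comparison with a falling plane.} Let $Y(t):=Y_0-g(t-t_2)^2/2$. By \eqref{moment} and \eqref{low},
\[
\frac{\dd^2}{\dd t^2}F(t,Y(t))\geqslant-\frac{C_\T\,g}{|Y(t)|}.
\]
Since $Y'(t_2)=0$, step (1) and \eqref{Y0} imply that
\[
\frac{\dd}{\dd t}F(t,Y(t))\geqslant\frac\mu4\quad\mbox{for }t_2\leqslant t<T .
\]
Hence $F(t,Y(t))>0$, and there is always fluid below the falling plane. This proves \eqref{fall}.

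(3) \emph{Data at rest.} In this case $P'(0)=0$ and $K=P-P(0)$. If $P'$ is never positive, convexity makes $P$ constant, so the fluid stays at rest. Then $p+gz$ is constant on each component of $\Omega$, and the boundary of each component lies in one horizontal plane. Thus $\Omega$ is a half-space.

(4) \emph{The remaining alternative.} Let $T=\infty$ and $P'\leqslant0$. We have $F(t,0)\leqslant P(0)/g$. By \eqref{VF} and $0\leqslant\theta\leqslant1$, $F(\cdot,Y)$ is bounded for every $Y$. Being convex, it is nonincreasing and has a limit as $t\to\infty$. Since $V=\partial_YF$ is $1$-Lipschitz in $Y$, $V(t,0)$ also has a limit $V_\infty$.

Put $e(t,Y):=gV(t,Y)-\bar q(t,Y)\geqslant0$. By \eqref{moment},
\[
\int_0^\infty e(t,Y)\,\dd t\leqslant-\partial_tF(0,Y)<\infty .
\]
Fix $b>0$, and choose $\tau_j\to\infty$ such that $e(\tau_j,0)+e(\tau_j,b)\to0$. The monotonicity of $\bar q$, Poincar\'e's inequality on $\T$ and \eqref{cap} give
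\[
\bar q(t,0)\int_0^b(1-\theta)\,\dd z\leqslant\iint_{0<z<b}|q-\bar q|\leqslant L\sqrt{b\,g\,e(t,b)} .
\]
Moreover, $\int_0^\infty(1-\theta)\,\dd z=V(t,0)$ and $\int_b^\infty(1-\theta)\,\dd z\leqslant P(0)/(gb)$. Passing to the limit along $\tau_j$, we get
\[
gV_\infty\left(V_\infty-\frac{P(0)}{gb}\right)\leqslant0 .
\]
As $b$ is arbitrary, $V_\infty=0$. The symmetric difference of $\Omega(t)$ and $\{z>0\}$ has volume $2V(t,0)$, so Theorem \ref{thm2}(1) is proved.\qed

\subsection{The non-periodic case}

Fix the level $Y$, and write $F(t):=F(t,Y)$ and $J:=J(Y)$. We first show that
\begin{equation}\label{FJ}
g^2F\leqslant C_nRJ .
\end{equation}
For $z\leqslant Y$, the function $q(\cdot,z)$ vanishes outside a set of measure at most $R^n$. Lemma \ref{lem:bern} therefore gives
\[
\iint_{\Omega_Y}q^2\leqslant C_nR^2J,\qquad\|q(\cdot,Y)\|^2\leqslant C_nRJ .
\]
It follows that
\[
g\iint_{\Omega_Y}q=\iint_{\Omega_Y}q\,(g-q_z)+\frac12\|q(\cdot,Y)\|^2\leqslant C_nRJ .
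\]
Since $0\leqslant Y-z\leqslant R$ in $\Omega_Y$, an integration by parts yields
\[
g^2F=g\iint_{\Omega_Y}(Y-z)(g-q_z)+g\iint_{\Omega_Y}q\leqslant g\sqrt{RFJ}+C_nRJ .
\]
Young's inequality gives \eqref{FJ}.

By assumption, $F(0)>0$ and $F'(0)\geqslant0$. By convexity, $F>0$ and $F'\geqslant0$ at all times. Combining \eqref{moment}, \eqref{cap} and \eqref{FJ}, we obtain
\begin{equation}\label{Fode}
F''\geqslant\nu gF/R,\qquad F\leqslant R^{n+2},
\end{equation}
where $\nu>0$ depends only on $n$. Hence $F(t)\geqslant F(0)\cosh\big(t\sqrt{\nu g/R_*(t)}\big)$, which implies \eqref{Rfinite}.

Finally, let $T=\infty$ and suppose that $R(t)\leqslant\varepsilon gt^2$ for all large $t$. Define $\alpha>1$ by $\alpha(\alpha-1)=\nu/\varepsilon$. By \eqref{Fode}, the positive function
\[
t^{2-2\alpha}(t^{\alpha-1}F)'=t^{1-\alpha}F'+(\alpha-1)t^{-\alpha}F
\]
is nondecreasing for large $t$. Thus $t^\alpha\lesssim F\lesssim t^{2n+4}$, so $\alpha\leqslant2n+4$ and
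\[
\varepsilon\geqslant\frac{\nu}{(2n+4)(2n+3)}.
\]
This completes the proof of Theorem \ref{thm2}.\qed

\section{Instability in a slab}\label{sec5}

This section is devoted to the proof of Theorem \ref{thm3}. The constants in \eqref{col2} do not depend on the distance of the interface from the walls, and this is what makes the argument work at all amplitudes.

\subsection{Periodic motion}

Here $\|\eta\|_{\dot H^{-1}}\leqslant L\|\eta\|$ and $\|\eta\|\leqslant D$. So \eqref{col2} implies, with constants independent of the data,
\[
\V^2\lesssim2K_z+\W,\qquad|\V|\lesssim P+2K_z+\W .
\]
If $E<0$, then \eqref{vir2} gives $\V'\geqslant2|E|+c\V^2$. Consequently
\[
T\leqslant\int_\R\frac{\dd r}{2|E|+cr^2}\lesssim|E|^{-1/2}.
\]
If $\vartheta=0$ and $E\neq0$, then \eqref{vir1} and $K+P\geqslant|E|$ give $\V'\geqslant|E|+c|\V|+c\V^2$. In the same way, $T\lesssim\ln(2+|E|^{-1})$. This proves Theorem \ref{thm3}(1).

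\subsection{Non-periodic motion}

Now $\|\eta\|_{\dot H^{-1}}$ may grow, because the disturbance can spread to longer wavelengths. We control this growth by the kinetic energy, keeping track of the numerical constant. Fix $\tau<T$, and let $N:=\sup_{[0,\tau]}\|\eta\|$. Since $K+|E|\leqslant P$, we have $N\geqslant c$ and $K\lesssim N^2$ on $[0,\tau]$.

\begin{lem}\label{lem:long}
For $0\leqslant t\leqslant\tau$,
\[
\|\eta(t)\|_{\dot H^{-1}}\leqslant CN^{1+2/n}+\frac2{\sqrt3}\int_0^t\sqrt{2K/m}\,\dd t' .
\]
\end{lem}
\begin{proof}
Let $Q_\pm(x)$ be the integral of $\nabla_\hh\phi_\pm$ over the vertical section of $\Omega_\pm$ at $x$. Conservation of volume gives $\eta_t=\pm\,\mathrm{div}_\hh Q_\pm$. Hence $\eta_t=\mathrm{div}_\hh Q$, where
\[
Q:=\frac1m\left(\frac{\rho_+}{|h_+|}Q_+-\frac{\rho_-}{|h_-|}Q_-\right).
\]
Put $k(x):=\int\rho|u|^2\,\dd z$ and $h:=\min|h_\pm|$. The two sections have lengths at most $|h_\pm|+|\eta|$. By the Cauchy--Schwarz inequality,
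\[
|Q|^2\leqslant\frac k{m^2}\sum_\pm\frac{\rho_\pm(|h_\pm|+|\eta|)}{h_\pm^2}\leqslant\frac km\left(1+\frac{|\eta|}h\right).
\]
We can therefore write $Q=Q^1+Q^2$ with $|Q^1|\leqslant\sqrt{k/m}$ and $|Q^2|\leqslant|\eta|\sqrt{k/m}/(2h)$. In particular,
\[
\|Q^1\|\leqslant\sqrt{2K/m},\qquad\|Q^2\|_{L^1}\lesssim N\sqrt{2K/m}.
\]
Let $\Pi$ be the Fourier projection onto $\{|\xi|\leqslant1/\ell\}$. By Lemma \ref{lem:bern},
\[
\|\Pi\eta_t\|_{\dot H^{-1}}\leqslant\|\Pi Q\|\leqslant(1+C\ell^{-n/2}N)\sqrt{2K/m}.
\]
Choose $\ell$ to be a large multiple of $N^{2/n}$, so that the factor in parentheses is at most $2/\sqrt3$. Integrating in time and using $\|(1-\Pi)\eta\|_{\dot H^{-1}}\leqslant\ell N$, we obtain the lemma.
\end{proof}

With a large constant $C_0$ independent of $\tau$, define
\[
M(t):=M_0+\int_0^t\sqrt{\frac{6K+4|E|}{3m}}\,\dd t',\qquad M_0:=C_0N^{1+2/n}.
\]
Then $c\leqslant M'\lesssim N$ on $[0,\tau]$. If $C_0$ is large, \eqref{col2} and Lemma \ref{lem:long} give
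\[
|\V|\leqslant\frac2{\sqrt3}M\sqrt{2m(2K_z+\W)} .
\]
Inserting this into \eqref{vir2}, we find
\begin{equation}\label{VM}
\V'\geqslant\frac{3m}2(M')^2+\frac{3\V^2}{8mM^2}\geqslant\frac32\frac{M'}M|\V| .
\end{equation}

Let $j_*\geqslant0$ be the largest integer with $2^{j_*}M_0\leqslant M(\tau)$. Define $\tau_j$ by $M(\tau_j)=2^jM_0$ for $0\leqslant j\leqslant j_*$, and put $\tau_{j_*+1}:=\tau$. We claim that
\begin{equation}\label{doubling}
\tau_{j+1}-\tau_j\lesssim2^{j/2}M_0\quad\mbox{for }0\leqslant j\leqslant j_* .
\end{equation}
For $j=0$ this follows from $M'\geqslant c$.

Let $j\geqslant1$. By \eqref{VM}, $\V'\geqslant cM'$. Hence $\V(\tau_1)\geqslant\V(0)+cM_0\geqslant cM_0/2$, provided $C_0$ is large. The last inequality in \eqref{VM} then gives
\[
\V(\tau_j)\geqslant c\,2^{3j/2}M_0 .
\]
On $[\tau_j,\tau_{j+1}]$ we also have $(1/\V)'\leqslant-c\,4^{-j}M_0^{-2}$ by \eqref{VM}. Since $1/\V$ remains positive, \eqref{doubling} follows.

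Summing \eqref{doubling} over $j$, we arrive at
\[
\tau\lesssim2^{j_*/2}M_0\leqslant\sqrt{M_0M(\tau)}\lesssim\sqrt{M_0(M_0+N\tau)}.
\]
Therefore $\tau\lesssim NM_0\lesssim N^{2+2/n}$. This is \eqref{slabgrowth}, and the proof of Theorem \ref{thm3} is complete.\qed

\appendix
\section{Analysis tools}
\renewcommand\thesection{A}

We record two elementary facts used above.

\begin{lem}\label{lem:bern}
Let $\Pi$ be the Fourier projection onto $\{|\xi|\leqslant1/\ell\}$ in $\R^n$. Then
\[
\|\Pi f\|\leqslant C_n\ell^{-n/2}\|f\|_{L^1}.
\]
If $f\in H^1(\R^n)$ vanishes outside a set of measure $R^n$, then $\|f\|\leqslant C_nR^r\|f\|_{\dot H^r}$ for $r=1/2$ and $r=1$.
\end{lem}
\begin{proof}
The first bound follows from Plancherel's theorem and $|\hat f|\leqslant\|f\|_{L^1}$. For the second, note that $\|f\|_{L^1}\leqslant R^{n/2}\|f\|$. If $\ell$ is a large multiple of $R$, then $\|\Pi f\|\leqslant\|f\|/2$. Thus $\|f\|\leqslant2\|(1-\Pi)f\|\leqslant2\ell^r\|f\|_{\dot H^r}$.
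\end{proof}

\begin{lem}\label{lem:green}
Let $q$ be continuous on $\T\times\R$, with horizontal mean $\bar q$. Suppose that $q-\bar q$ is bounded and that $\omega:=\Delta q$ is a finite positive measure. Then
\[
\iint|q-\bar q|\leqslant C_\T\,\omega(\T\times\R).
\]
\end{lem}
\begin{proof}
For $k\neq0$, the Fourier coefficient $q_k(z)$ is the unique bounded solution of $q_k''-|k|^2q_k=\omega_k$. Hence $q-\bar q=\mathcal G*\omega$, where
\[
\mathcal G(x,z):=-\sum_{k\neq0}\frac{e^{\mathrm{i}k\cdot x-|k||z|}}{2|k|}.
\]
This is the fundamental solution of the Laplacian on $\T\times\R$ minus its horizontal mean. It is locally integrable and decays exponentially as $|z|\to\infty$. We may take $C_\T:=\|\mathcal G\|_{L^1}$.
\end{proof}

\end{document}
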